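# Generalized Lyapunov exponents and topological entropy from geodesic spread

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical work has shown that the Jacobi–Levi-Civita (JLC) equation of the Jacobi metric reproduces the largest Lyapunov exponent of a standard Hamiltonian system. It is proved here that it also reproduces the fluctuations of the expansion rates. Take any smooth potential, any $N\ge2$ and any compact regular energy surface. The microcanonical moments of order $|p|\le1$, computed from normal geodesic spread and from the tangent dynamics, agree within a factor independent of time. Hence the generalized Lyapunov exponents coincide in this range, and the JLC equation gives the topological entropy exactly. For $1<p<N$ the geometric exponents obey an explicit inequality, and for $p\ge N$ they are infinite. Examples in every dimension show that, for the expansion of volumes, both the threshold $p=1$ and the inequality are optimal. In the Fermi–Pasta–Ulam chain the discrepancy at any fixed positive order is $O(N^{-3/4})$.

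---

Numerical studies of two degrees of freedom [1,2], extended to long anharmonic chains by Cerruti-Sola, Franzosi and Pettini [3], found that geodesic spread in the Jacobi metric grows at the rate given by the usual Lyapunov exponent. Yamaguchi and Iwai [4] found the same for the spectrum of a model with three degrees of freedom. Cuervo-Reyes and Movassagh [5] objected that fluctuations of the kinetic energy can produce unphysical instabilities. Di Cairano, Gori and Pettini [6] identified these as artefacts and argued that concentration of measure removes the difficulty at large $N$. Recently Salasnich and Sattin [7] have stressed again the role of reflections near the boundary $V=E$. All these comparisons concern growth rates along individual trajectories. A finer description of chaos is given by the generalized Lyapunov exponents [8,9], which govern the large deviations of finite-time exponents and include the topological entropy. These quantities can be dominated by exponentially rare trajectories, so it is not enough to know that the boundary is rarely approached: the dominant trajectories might be precisely those that approach it. We show below that this does not affect the exponents up to order one, and that it can affect them at every higher order, however large $N$ is.

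We deal with Hamiltonians

$$H=\tfrac12|v|^2+V(q),\qquad q\in\mathbb R^N,\quad N\ge2,\quad V\in C^\infty ,\tag{1}$$

at a regular value $E$ of $V$ for which $\{V\le E\}$ is compact and nonempty. Let $\phi_t$ be the flow on the energy surface $\Sigma$, and write

$$x=(q,v),\qquad a=-\nabla V,\qquad \rho=|v|,\qquad F=(v,a).$$

The symbols $\langle\cdot\rangle$ and $\Pr$ refer to the normalized Liouville measure on $\Sigma$. Positive constants $c,C$ never depend on $t$ or $x$, and $\asymp$ means equality within such constants. Near $\rho=0$, the velocity and a point of the boundary serve as coordinates on $\Sigma$, so $\Pr(\rho\le\delta)\asymp\delta^N$ for small $\delta$. The orbits that reach $\rho=0$ fill an $N$-dimensional set. It has measure zero and is left out of all averages.

The Jacobi metric is $g_J=\rho^2\delta_{ij}$, with $ds=\rho^2dt$. In the natural chart and in physical time its JLC equation, Eq. (18) of Ref. [3], is

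$$\ddot J+V''J+\frac2{\rho^2}\Big[(a\cdot\dot J)v-(v\cdot\dot J)a+(a\cdot J)a-(v\cdot V''J)v\Big]-\frac4{\rho^4}(a\cdot v)(a\cdot J)\,v=0 .\tag{2}$$

Two solutions are $v/\rho^2$ and $sv/\rho^2$. They are complemented by the $2N-2$ dimensional space of *normal* solutions, for which $J\cdot v\equiv0$. We call $Y_t(x)$ the propagator of the normal solutions, and measure it with the norm $(|J|^2+|\dot J|^2)^{1/2}$ used in Ref. [3].

The tangent dynamics is

$$\ddot\xi+V''\xi=0 .\tag{3}$$

Removing its two trivial directions leaves a propagator $X_t(x)$ on the spaces $\mathcal R_x=T_x\Sigma/\mathbb RF$. We identify $\mathcal R_x$ with the orthogonal complement in $\mathbb R^{2N}$ of $F$ and $\nabla H=(-a,v)$. This complement is invariant under the standard complex structure and $X_t$ is symplectic, so the singular values of $X_t$ come in reciprocal pairs.

For $1\le k\le N-1$, the maximal expansions of $k$-dimensional volumes are

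$$A_t=\|\wedge^kX_t\|\ge1,\qquad B_t=\|\wedge^kY_t\| ,$$

and the two families of generalized exponents are

$$L_k(p)=\limsup_{t\to\infty}\frac1t\ln\langle A_t^p\rangle,\qquad L^J_k(p)=\limsup_{t\to\infty}\frac1t\ln\langle B_t^p\rangle .\tag{4}$$

The case $k=1$ corresponds to the largest Lyapunov exponent. For $p>0$, $L_1(p)$ is unchanged if the full propagator of Eq. (3) replaces $X_t$. Indeed, that propagator is block triangular with diagonal blocks $1,X_t,1$. At an integer time $n$ its norm therefore lies between $\|X_n\|$ and $C\sum_{0\le i\le j\le n}\|X_{j-i}(\phi_ix)\|$, and the Liouville measure is invariant.

We shall prove the following statements.

**(A)** *For $|p|\le1$, every $k$ and all $t\ge0$,*

$$\langle B_t^p\rangle\asymp\langle A_t^p\rangle,\qquad\text{hence}\qquad L^J_k(p)=L_k(p).\tag{5}$$

**(B)** *For $1<p<N$,*

$$L_k(p)\le L_k^J(p)\le\theta\,L_k(p/\theta),\qquad \theta=\frac{N-p}{N-1},\tag{6}$$

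*while $L_k^J(p)=+\infty$ for $p\ge N$.*

**(C)** *The topological entropy of the flow on $\Sigma$ is*

$$h_{\rm top}=\lim_{t\to\infty}\frac1t\ln\big\langle\|\wedge^{N-1}Y_t\|\big\rangle .\tag{7}$$

**(D)** *For every $N\ge2$ and $\eta>0$ there is a system of the above class such that, for all $k$ and all $p\ge1$,*

$$L_k(p)\le k(p-1)+\eta p,\qquad L_k^J(p)\ge(k+1)p-N .\tag{8}$$

The starting point is an exact relation between the two propagators. That normal Jacobi fields are projections of isoenergetic variations is a standard consequence of Maupertuis' principle (see Ref. [10] for the relation between the two equations). What we need is the precise effect of this projection on the norm.

Let $\xi$ solve Eq. (3) with $v\cdot\dot\xi=a\cdot\xi$, which is the condition of tangency to $\Sigma$. Put $b=\xi\cdot v/\rho^2$ and $J=\xi-bv$. Since $\dot a=-V''v$, differentiation gives

$$\dot b=\frac{2\,a\cdot J}{\rho^2},\qquad \ddot J+V''J=-2\dot b\,a-\ddot b\,v .$$

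Together with $v\cdot\dot J=-a\cdot J$, this is Eq. (2). The field $J$ vanishes identically only if $\xi$ is a constant multiple of $v$. By counting dimensions, $\mathcal R_x$ is thus identified with the space of normal solutions.

Now take $w=(\xi,\dot\xi)\in\mathcal R_x$. The vector $w-bF=(J,K)$ is tangent to $\Sigma$, so $v\cdot K=a\cdot J$ and

$$\dot J=K-\dot b\,v=K-2\,\frac{v\cdot K}{\rho^2}\,v .$$

Thus $\dot J$ is a mirror image of $K$ and has the same length. As $w\perp F$, we obtain

$$|J|^2+|\dot J|^2=|w|^2+\frac{|F|^2(\xi\cdot v)^2}{\rho^4}.\tag{9}$$

The projection of $(v,0)$ on $\mathcal R_x$ has squared length

$$\rho^2-\frac{\rho^4+(a\cdot v)^2}{|F|^2}=\frac{|v\wedge a|^2}{|F|^2}.$$

The last term of Eq. (9) is therefore the square of a linear form of norm

$$\kappa=\frac{|v\wedge a|}{\rho^2}=\Big|\frac d{dt}\frac v\rho\Big| ,$$

the rate at which the direction of motion turns.

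Consequently $Y_t(x)=P(\phi_tx)X_t(x)P(x)^{-1}$, where $P$ has *one* singular value $\sigma=(1+\kappa^2)^{1/2}$ and all the others equal to 1. For every $k$ this gives

$$\frac{A_t(x)}{\sigma(x)}\le B_t(x)\le\sigma(\phi_tx)\,A_t(x).\tag{10}$$

Since $\ln\sigma$ is integrable, Birkhoff's theorem gives $\ln\sigma(\phi_nx)=o(n)$ almost everywhere. So the ordinary Lyapunov exponents, sampled at equally spaced times, coincide. Moments require more, because $\sigma$ is unbounded and may be strongly correlated with $A_t$.

The additional fact is that the velocity turns through a bounded angle in a bounded time, however close the orbit comes to the boundary. Since $E$ is regular, there is $\rho_0>0$ such that

$$\frac{d^2\rho^2}{dt^2}=2|a|^2-2v\cdot V''v\ge2c\qquad\text{for }\rho\le\rho_0 .$$

Fix $\tau\le1$ with $\tau\max|a|\le\rho_0/2$, and let $m(x)$ be the minimum of $\rho(\phi_ux)$ for $0\le u\le\tau$, attained at $u_0$. If $m\ge\rho_0/2$, then $\sigma\le C$ throughout the interval.

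Otherwise $\rho\le\rho_0$ throughout, because $|\dot\rho|\le|a|$. Then $\rho$ increases with $|u-u_0|$ on each side of $u_0$, and $\rho^2\ge m^2+c(u-u_0)^2$. The derivative of $v\wedge a$ is $-v\wedge V''v$, whence $|v\wedge a|\le Cm+C|u-u_0|\rho^2$. In both cases

$$\sigma(\phi_ux)\le C+\frac{Cm}{m^2+(u-u_0)^2},\qquad 0\le u\le\tau .\tag{11}$$

With a bar denoting the average over $0\le u\le\tau$, it follows that

$$\overline{\sigma}\le C,\qquad\qquad\overline{\sigma^p}\le C\,m^{1-p}\quad(p>1).\tag{12}$$

The lower bound on $\rho$ also provides a constant $\rho_*>0$ such that

$$\rho>\rho_*,\ \text{ and hence }\ \sigma\le C,\quad\text{during at least half of any interval of length }\tau .\tag{13}$$

Finally, if $m\le\delta$ with $\delta$ small, then $\rho\le2\delta$ during a part of the interval of length at least $c\delta$. By invariance of the measure,

$$\Pr(m\le\delta)\le C\delta^{-1}\Pr(\rho\le2\delta)\le C\delta^{N-1}.\tag{14}$$

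We can now prove (A) and (B). The identity $X_t(\phi_ux)=X_u(\phi_tx)X_t(x)X_u(x)^{-1}$ shows that

$$A_t(\phi_ux)\asymp A_t(x),\qquad0\le u\le\tau .\tag{15}$$

Replace $x$ by $\phi_ux$ under the Liouville average, and then average over $u$. For any function $g\ge0$ and any real $p$ this gives

$$\langle g\,A_t^p\rangle\asymp\langle\bar g\,A_t^p\rangle,\qquad\langle (g\circ\phi_t)\,A_t^p\rangle\asymp\langle(\bar g\circ\phi_t)\,A_t^p\rangle .\tag{16}$$

By Eq. (10), $B_t^p/A_t^p$ lies between $\sigma^{-|p|}$ evaluated at one end of the orbit and $\sigma^{|p|}$ evaluated at the other. Equation (13) gives $\overline{\sigma^{-|p|}}\ge c$, so $\langle B_t^p\rangle\ge c\langle A_t^p\rangle$ for every $p$. If $|p|\le1$, Eq. (12) gives $\overline{\sigma^{|p|}}\le C$ and hence the reverse inequality. This proves (A). No assumption of ergodicity or mixing has been used.

For $1<p<N$ and $0<\theta'<\theta$, Eqs. (12) and (16) and Hölder's inequality give

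$$\langle B_t^p\rangle\le C\,\langle A_t^{p/\theta'}\rangle^{\theta'}\,\big\langle m^{-(p-1)/(1-\theta')}\big\rangle^{1-\theta'} .$$

The last factor is finite by Eq. (14), since $(p-1)/(1-\theta')<N-1$. If $\|D\phi_t\|\le Ce^{\Lambda t}$, then $1\le A_t\le Ce^{k\Lambda t}$, so $L_k$ is Lipschitz with constant $k\Lambda$. Letting $\theta'\to\theta$ yields Eq. (6). Since $L_k(p)\ge0$, it also yields

$$0\le L_k^J(p)-L_k(p)\le\frac{p(p-1)}{N-1}\,k\Lambda,\qquad1<p<N .\tag{17}$$

For $p\ge N$, choose $x_0$ with $\rho(x_0)=0$. For all $t$ outside a discrete set, $\rho(\phi_{-t}x_0)>0$. For such a fixed $t$, $B_t(\phi_{-t}x)$ is bounded below near $x_0$ by a positive multiple of $\sigma(x)$. There $\sigma\ge c/\rho$ on an open cone of velocities, and $\int\rho^{-p}d^Nv$ diverges at the origin. Hence $\langle B_t^p\rangle=\infty$, which completes the proof of (B).

The same averaging compares the distributions themselves. By Eq. (12) and Markov's inequality, $\sigma\ge R$ during at most a fraction $C/R$ of any interval of length $\tau$. With Eqs. (10), (13) and (15), we get for all $R,t>0$

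$$\tfrac12\Pr(A_t\ge CR)\le\Pr(B_t\ge R)\le C\big\langle\min(1,A_t/R)\big\rangle=\frac CR\int_0^R\Pr(A_t\ge r)\,dr .\tag{18}$$

Suppose that the tail rate $I(\lambda)=-\lim t^{-1}\ln\Pr(A_t\ge e^{\lambda t})$ exists for $\lambda\ge0$. Equation (18) shows that $B_t$ has the same tail rate at every continuity point $\lambda$ such that $I(\lambda)-I(\lambda')\le\lambda-\lambda'$ for $0\le\lambda'\le\lambda$. For a convex $I$, this is the part of the curve with slope at most one.

One may also keep the two tangential solutions of Eq. (2), as happens when it is integrated from arbitrary initial data. Let $\hat Y_t$ be its full $2N\times2N$ propagator, and define $\hat L(p)$ from $\|\hat Y_t\|$ as in Eq. (4), averaging over initial points with $\rho\ge\rho_*$. At such points the splitting into normal and tangential data is uniformly bounded. Moreover $|d(v/\rho^2)/dt|=|a|/\rho^2$. Hence, with $k=1$,

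$$B_t\le\|\hat Y_t\|\le C\big[B_t+(1+t)\,\rho(\phi_tx)^{-2}\big].$$

The function $\rho^{-2p}$ is integrable exactly when $p<N/2$. Using Eqs. (10), (13) and (16) for the lower bound, we find

$$L_1(p)\le\hat L(p)\le L_1^J(p),\qquad0<p<N/2 .\tag{19}$$

For $p\ge N/2$ the solution $v/\rho^2$ makes $\hat L(p)$ infinite, by Eq. (13) and the argument used above for $p\ge N$. In particular, for $N\ge3$ the full equation gives the correct exponents for all $0<p\le1$.

We turn to (C). Entropy formulas of this type are due to Mañé for closed Riemannian manifolds [11] and to Niche for optical Hamiltonian flows [12]. The point here is that the singular propagator $Y_t$ may be used, because the entropy lies at $p=1$, the last order covered by (A). It remains to show that $\langle A_t\rangle$ grows at the rate $h_{\rm top}$ when $k=N-1$.

Kozlovski's theorem [13] states that a $C^\infty$ map $f$ of a compact manifold satisfies

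$$h_{\rm top}(f)=\lim_{n\to\infty}\frac1n\ln\int\max_j\|\wedge^jDf^n\| .$$

Since $X_t$ is a quotient of $D\phi_t$, it gives $L_k(1)\le h_{\rm top}$ for every $k$. For the converse we follow the argument of Przytycki and Newhouse [14], checking that nothing is lost in the quotient by $F$.

Let $\nu$ be an ergodic measure of $f=\phi_1$ with entropy $h>0$. By Ruelle's inequality it has $d\ge1$ positive exponents; call the smallest $\chi$. For $0<\varepsilon<\chi/10$, Lyapunov charts [15] exist at $\nu$-almost every point, with the following properties.

- Each chart is the exponential map composed with a linear map, on a ball of radius $1/l(x)$ in $\mathbb R^d\times\mathbb R^{2N-1-d}$, and $l(fx)\le e^\varepsilon l(x)$.
- The two factors correspond to the positive and to the nonpositive exponents.
- The chart has Lipschitz constant at most $C$, and its inverse at most $l(x)$.
- In the charts, $Df(0)$ expands the first factor by at least $e^{\chi-\varepsilon}$ and the second by at most $e^\varepsilon$, and $Df$ has Lipschitz constant at most $l(x)$.

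Choose $l_0$ with $\nu\{l\le l_0\}>1/2$. By Katok's entropy formula [16], for some $\delta>0$ and all large $n$ this set contains at least $e^{n(h-\varepsilon)}$ points that are $(n,\delta)$-separated. Along the first $n$ iterates of each such point take boxes of radius $r=e^{-6\varepsilon n}$. In these boxes the nonlinear part of $f$ has Lipschitz constant $O(e^{-5\varepsilon n})$.

Foliate part of the initial box by discs of radius $r$ parallel to $\mathbb R^d$, at heights at most $re^{-2\varepsilon n}$. Under the graph transform the heights stay below $e^{\varepsilon n}r\,[e^{-2\varepsilon n}+O(ne^{-5\varepsilon n})]<r$. So the part of each disc that remains in the boxes is mapped by $f^n$ onto a graph of slope at most $1/10$ over the whole ball of radius $r$. The Jacobian of $f^n$ along this part therefore has integral at least $cr^d$.

At the centre of the last chart, $F$ lies in the second factor, since its exponent is zero. Its length there is at least $c$, and it varies by $O(e^{-5\varepsilon n})$ over the box. It thus makes an angle at least $c$ with the graphs. Returning to $\Sigma$ and taking the quotient by $F$ then costs only a power of $l_0e^{\varepsilon n}$, depending on $N$ alone.

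Since $\|\wedge^dX_n\|\le\|\wedge^{N-1}X_n\|$, integration over the heights shows that each separated point contributes at least $e^{-C\varepsilon n}$ to $\langle A_n\rangle$, with $C$ depending only on $N$. For large $n$ the contributing sets are disjoint. Hence $\liminf n^{-1}\ln\langle A_n\rangle\ge h$, and the variational principle completes the proof of (C).

We now construct the systems announced in (D). The idea is to make a piece of the set $v=0$ flow exactly along the stable manifold of a hyperbolic orbit, while keeping the topological entropy small.

Write $q=(y,z)\in\mathbb R\times\mathbb R^{N-1}$ and take $E=0$. Choose the following smooth functions.

- $U(y)$ equals $-y$ for $y\le2$ and $-3$ on $[4,5]$. It has $U'<0$ for $y<4$ and $U'>0$ for $y>5$, and tends to $+\infty$.
- $W(z)=\sum_jW_1(z_j)$, where $W_1$ is an even double well, equal to $-z_j^2/2$ on $[-1,1]$, with $|W_1''|\le1$.
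- $\psi(y)$ increases from 0 for $y\le1/2$ to 1 for $y\ge1$.
- $\gamma$ is a cutoff equal to 1 on $[1,12]$ and to 0 outside $[1/2,13]$.

For a small $r>0$ set

$$V=U(y)+W(z)+\gamma\Big(\frac{|z|}r\Big)\Big[\tfrac12\sqrt{2y}\,\psi'|z|^2-\tfrac18\psi'^2|z|^4+\tfrac12(1-\psi^2)|z|^2\Big],\tag{20}$$

the first term in the bracket being zero for $y\le1/2$. The bracket vanishes for $y\ge1$. For small $r$ we have $\partial_yV<0$ whenever $y<4$. All critical points of $V$ therefore have $4\le y\le5$ and $V\le-3$, so $E=0$ is regular. Where $\gamma=1$ and $0<y\le2$,

$$\tfrac12|\nabla S|^2+V=0,\qquad S=\tfrac13(2y)^{3/2}-\tfrac12\psi(y)|z|^2 .\tag{21}$$

Next we lengthen the flat part of $U$. Let $0\le\beta(y)\le1$ be smooth, equal to 1 outside $(4,5)$, with a single zero $y_*$. Put $\beta_\alpha=\beta+\alpha(1-\beta)$ and consider, on the fixed manifold $\Sigma$,

$$\dot y=\beta_\alpha(y)\,v_y,\qquad\dot z=v_z,\qquad\dot v=-\nabla V .\tag{22}$$

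For $\alpha>0$ this is a system of the form (1) in the coordinate $\int dy/\beta_\alpha$, because $\partial_yV=0$ wherever $\beta_\alpha\ne1$. As $\alpha\to0$, the length of the flat part diverges, while the flows (22) converge in the $C^\infty$ topology.

For $\alpha=0$ each side of $y=y_*$ is invariant, and $v_y$ is monotone on each side, strictly so outside $4\le y\le5$. Every invariant measure is therefore carried by $4\le y\le5$. There $v_y$ is constant and $y$ is monotone, so $\beta v_y=0$ almost everywhere, and then also $\beta'v_y=0$.

On this set the flow is the identity in $(y,v_y)$ times a product of systems with one degree of freedom, so its entropy vanishes. Its linearization is a shear in $(y,v_y)$ together with $\ddot\xi_z=-W''\xi_z$. Since $\|W''\|\le1$, all its Lyapunov exponents are at most 1.

We now use two known results. The rate $\lim t^{-1}\ln\max\|D\phi_t\|$ equals the supremum of the largest exponents of the ergodic measures [17]. Topological entropy is upper semicontinuous in the $C^\infty$ topology [18]. By the first, $\max\|D\phi_T\|<e^{(1+\eta/N)T}$ for some $T$ when $\alpha=0$, and this inequality persists for small $\alpha$. We can thus fix $\alpha>0$ so small that $A_t\le Ce^{(k+\eta)t}$ and $h_{\rm top}\le\eta$. Then

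$$L_k(p)\le(p-1)(k+\eta)+L_k(1)\le k(p-1)+\eta p ,$$

which is the first half of Eq. (8). We also require the flat part to have length greater than 15.

For the second half, let

$$Z=\{y=0,\ v=0,\ 10r\le|z|\le11r\}\subset\Sigma .$$

Near $Z$ the potential is $-y$, so the orbits leaving $Z$ satisfy $v=\nabla S$. By Eq. (21) they continue to do so. Since $\dot z=-\psi z$, they stay in the region $\gamma=1$ up to time $3/2$. At that time $y=9/8+O(r^2)>1$, and $v_z=-z$.

Given a large $t$, put $\delta=c_0e^{-t}$ and define $Z_\delta\subset\Sigma$ by

$$10r\le|z|\le11r,\qquad\delta\le|v_z|\le2\delta,\qquad|v_y|\le\delta,\qquad y=\tfrac12|v|^2 .$$

Then $\Pr(Z_\delta)\ge c\delta^N$. For $x\in Z_\delta$, the point $x'=\phi_{3/2}x$ has $v_z+z=O(\delta)$, so the energy of its $y$ motion is $O(\delta)$. At a time $u$ later,

$$z=z_-e^{-u}+z_+e^u,\qquad|z_-|\le12r,\qquad|z_+|\le C\delta ,\tag{23}$$

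as long as $|z|<1$ and the last term of Eq. (20) is not met again.

For small $c_0$ we have $|z_+|e^u\le r/10$ up to $u=t+1$. Since $|v_y|<3$, the orbit cannot return to $y\le1$ before $u=5$, and from then on $|z|<r/2$. Hence Eq. (23) holds for all $u\le t+1$, and the $y$ motion is periodic and decoupled from $z$.

At $x'$ consider the variations

$$\xi_z=\zeta,\qquad\dot\xi_z=-\zeta,\qquad\xi_y=0,\qquad v_y\dot\xi_y=(v_z+z)\cdot\zeta,\qquad\zeta\in\mathbb R^{N-1}.\tag{24}$$

They are tangent to $\Sigma$ and uniformly transverse to $F$. Their $z$ part decays as $e^{-u}$. Their $y$ part starts at size $O(\delta)|\zeta|$ and grows at most linearly, as action-angle variables show. Pulled back to $x$, they define an $(N-1)$-dimensional subspace $\mathcal E_x\subset\mathcal R_x$ on which

$$\|X_T|_{\mathcal E_x}\|\le Cte^{-t},\qquad t\le T\le t+\tau .\tag{25}$$

Definition (24) makes $\mathcal E_x$ depend smoothly on $x$ near $Z$. The orbits leaving $Z$ fill a piece of the $N$-dimensional manifold $\{v_z=-z\}\cap\Sigma$, whose tangent space is spanned by $F$ and the variations (24). Hence $\mathcal E_x=T_xZ$ for $x\in Z$.

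For $x\in Z_\delta$, the space $\mathcal E_x$ therefore contains a unit vector with $\xi=(0,v_z/|v_z|)+O(\delta)$. It has $\xi\cdot v\ge\delta/2$, while $\rho^2\le5\delta^2$. By Eq. (9), $P(x)$ expands by at least $c/\delta$ the volume of any $k$-plane in $\mathcal E_x$ that contains this vector. With Eq. (25) this gives

$$\|\wedge^kY_T(x)^{-1}\|\ge\frac{c}{\delta\,\sigma(\phi_Tx)}\Big(\frac{e^t}t\Big)^k .$$

Time reversal preserves the measure and both norms, so $\|\wedge^kY_T^{-1}\|$ has the same distribution as $B_T$. Average over $T\in[t,t+\tau]$ and use Eq. (13). For some $T$ in this interval,

$$\langle B_T^p\rangle\ge c\,\delta^{N-p}\,e^{kpt}\,t^{-kp}.$$

Since $\delta=c_0e^{-t}$, this proves (D).

Statement (D) shows that the equality $L_k^J(p)=L_k(p)$ can fail at any $p>N-k$. For $k=N-1$ it can therefore fail at any $p>1$, in every dimension. In that case Eq. (8) also gives

$$\theta L_{N-1}(p/\theta)\le N(p-1)+\eta p\le L^J_{N-1}(p)+\eta p ,$$

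so the upper bound in Eq. (6) is attained with arbitrary precision on the whole range $1<p<N$.

As an application, take the Fermi–Pasta–Ulam $\beta$-model studied in Ref. [3], here with fixed ends:

$$V=\sum_{i=0}^N\Big(\frac{r_i^2}2+\frac\mu4r_i^4\Big),\qquad r_i=q_{i+1}-q_i,\quad q_0=q_{N+1}=0,\quad\mu>0 .\tag{26}$$

Every $E>0$ is regular, so (A), (B) and (C) apply. On $\Sigma$ we have $\mu r_i^2\le2\sqrt{\mu E}$, and therefore $0\le V''\le\Omega^2$ with $\Omega^2=4(1+6\sqrt{\mu E})$. Along Eq. (3), the quantity $Q=\Omega^2|\xi|^2+|\dot\xi|^2$ obeys

$$\dot Q=2\dot\xi\cdot(\Omega^2-V'')\xi\le\Omega Q .$$

We may thus take $\Lambda=\Omega/2$ in Eq. (17), and obtain

$$0\le L_1^J(p)-L_1(p)\le\frac{p(p-1)}{N-1}\big(1+6\sqrt{\mu E}\big)^{1/2},\qquad1<p<N .\tag{27}$$

At fixed energy density and fixed $p$, the right-hand side is $O(N^{-3/4})$. By Eq. (19), the same bound holds for the full equation (2) when $p<N/2$.

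In conclusion, the agreement observed in Ref. [3] extends from the typical growth rate to all generalized exponents of order $|p|\le1$, to the corresponding large deviations, and to the topological entropy. Beyond order one the boundary can produce a spurious exponential growth in any dimension, bounded by Eq. (17). These thresholds refer to the natural-chart norm of Ref. [3]. One question is not settled here: for $k<N-1$ and $1<p\le N-k$ we have proved Eq. (6), but we have not determined whether $L_k^J(p)$ can exceed $L_k(p)$.
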